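\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Third moments on the sphere]{A three-term recurrence and third moments on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ocherer, Sarnak and Schulze-Pillot proved that the third moments of
Hecke eigenfunctions on the two dimensional sphere tend to zero, using a
triple product formula and a subconvex estimate. Wang and Zhang recently
used oscillatory integral operators with folds to obtain the sharp rate
$\nu^{-1/6}$ for all spherical harmonics of degree $\nu$. We give a short
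elementary proof of this sharp bound. It needs only the Clebsch--Gordan
rule, the classical value of the integral of three Legendre polynomials,
and a telescoping identity for a three-term recurrence.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_\nu$ be the space of real spherical harmonics of degree $\nu$ on
the unit sphere $S^2$, and let $dx$ be the rotation invariant probability
measure. The random wave model of quantum chaos suggests that a typical
$\psi\in H_\nu$ has nearly Gaussian values when $\nu$ is large.
B\"ocherer, Sarnak and Schulze-Pillot \cite{BSS} proposed that the
harmonics singled out by arithmetic behave in this way. Take a maximal
order in a definite rational quaternion algebra of class number one. Its
elements of norm $p$ rotate the sphere, and summing over them gives the
Hecke operator $T_p$ on $H_\nu$.

\medskip\noindent
{\bf Conjecture} \cite[Conjecture 2]{BSS}. {\it Let $\psi\in H_\nu$ run
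through Hecke eigenfunctions of $L^2$-norm $1$, with $\nu\to\infty$. For
each integer $q\ge0$, the integral $\int_{S^2}\psi^q\,dx$ tends to the
$q$-th moment of the standard Gaussian.}
\medskip

The main theorem of \cite{BSS}, Proposition 2.4 there, is the case $q=3$.
Its proof expresses the square of the third moment through a central
$L$-value by the formula of \cite{BS}. That value is then estimated with
the help of the symmetric cube lift \cite{KS} and Peng's subconvex bound
\cite{Pe}.

Wang and Zhang \cite{WZ} discovered that arithmetic is not needed. They
bound third moments, also with smooth weights, on every closed surface
whose curvature does not vanish. On the sphere their result gives
\begin{equation}\label{main}
\Bigl|\int_{S^2}\psi_1\psi_2\psi_3\,dx\Bigr|
\le C\nu^{-1/6}\|\psi_1\|\,\|\psi_2\|\,\|\psi_3\|
\qquad(\psi_i\in H_\nu),
\end{equation}
where the norms are $L^2$-norms, and they show that the exponent is best
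possible. Their proof uses Sogge's parametrix, repeated stationary phase,
an identity linking the resulting phase to the curvature, and the theorem
of Pan and Sogge \cite{PS} on oscillatory integral operators with two-sided
folds.

In this note we prove \eqref{main}, and with it the theorem of \cite{BSS},
by linear algebra in $H_\nu\otimes H_\nu$. The argument is special to the
round sphere, but it involves no $L$-functions and no oscillatory
integrals. For unit vectors $\psi_i$, let $m_j$ be the squared norm of the
component of $\psi_1\otimes\psi_2$ of type $H_j$. These numbers add up to
$1$, and the square of the integral is $O(m_\nu)$. We show that
$m_j+m_{j-1}$ changes by $O(\sqrt{h/\nu})$ when $j$ moves from $\nu$ to
$\nu+h$. If $m_\nu$ were much larger than $\nu^{-1/3}$, the next
$\nu^{1/3}$ terms would therefore add up to more than $1$.

Several ingredients are borrowed. Expanding an invariant quadrilinear form
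in two ways and using positivity is the method of Bernstein and Reznikov
\cite{BR} for hyperbolic surfaces; see also \cite{ABK}. For $SO(3)$ the two
expansions are related by Racah's $6j$-symbols, a relation known in coding
theory as a MacWilliams identity \cite{Bu}. The recurrence for these
symbols is classical \cite{SG}, though we derive the case we need, and the
same special symbols are estimated for another purpose in \cite{KT}. Our
telescoping identity is a discrete form of Sonin's argument
\cite[\S7.31]{Sz}. What we add is the use of the sum of two neighbouring
terms. The $6j$-symbols have a peak at a turning point, where they
alternate in sign. Adding neighbours cancels the peak, so that no
asymptotic analysis of them is required.

Section 2 contains the whole proof. The remaining propositions of
\cite{BSS}, an inequality for central values and a conditional
equidistribution statement, involve $L$-functions in their formulation.
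For completeness Section 3 records how they follow from Ichino's formula.
Nothing in Section 2 depends on this.

\section{Third moments}

We begin with notation. Fix $\nu\ge1$ and put
\[
V=H_\nu,\quad d=2\nu+1,\quad d_j=2j+1,\quad \lambda_j=j(j+1),\quad
b_j=j(d^2-j^2).
\]
Unless another range is given, $j$ and $\ell$ run from $0$ to $2\nu=d-1$.
All implied constants in this section are absolute.

We use two classical facts. First, $H_j$ is an absolutely irreducible
representation of $SO(3)$ of dimension $d_j$. The infinitesimal rotations
$X_1,X_2,X_3$ about the axes act on it by skew-symmetric operators with
$-\sum_aX_a^2=\lambda_j$, and one has the Clebsch--Gordan rule
\[
H_i\otimes H_j\cong H_{|i-j|}\oplus H_{|i-j|+1}\oplus\dots\oplus H_{i+j}.
\]
We write $\Pi_j$ for the orthogonal projection of $V\otimes V$ onto its
component of type $H_j$.

Second, for the Legendre polynomials $P_n$ one has Adams' formula \cite{Ad}
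\begin{equation}\label{adams}
I(a,b,c):=\frac12\int_{-1}^1P_aP_bP_c\,dt
=\frac{\alpha_{s-a}\,\alpha_{s-b}\,\alpha_{s-c}}{(2s+1)\,\alpha_s},
\qquad \alpha_n=4^{-n}\binom{2n}{n},
\end{equation}
if $s=(a+b+c)/2$ is an integer $\ge\max(a,b,c)$; otherwise $I(a,b,c)=0$.
Since $\alpha_n\asymp(n+1)^{-1/2}$, this gives $I(\nu,\nu,\nu)\ll\nu^{-2}$.

\begin{theorem}\label{thm}
Inequality \eqref{main} holds, with an absolute constant $C$, for all real
or complex spherical harmonics $\psi_1,\psi_2,\psi_3$ of degree $\nu\ge1$.
In particular the third moments of $L^2$-normalized Hecke eigenfunctions
tend to zero as $\nu\to\infty$.
\end{theorem}

By trilinearity we may assume that the $\psi_i$ are real and have norm $1$.
Put
\[
m_j=\|\Pi_j(\psi_1\otimes\psi_2)\|^2,\qquad\text{so that}\quad
m_j\ge0,\quad \sum_jm_j=1.
\]

\begin{lemma}\label{schur}
One has $\bigl(\int_{S^2}\psi_1\psi_2\psi_3\,dx\bigr)^2\ll m_\nu$.
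\end{lemma}

\begin{proof}
Let $M:V\otimes V\to V$ send $f\otimes g$ to the orthogonal projection of
the product $fg$ onto $V$. By Schur's lemma $M^*M=\kappa\Pi_\nu$ for some
$\kappa\ge0$. The square of the integral is thus at most
$\|M(\psi_1\otimes\psi_2)\|^2=\kappa m_\nu$. An orthonormal basis $(e_a)$
of $V$ satisfies the addition formula
$\sum_ae_a(x)e_a(y)=d\,P_\nu(x\cdot y)$. Taking the trace of $M^*M$ we get
\[
\kappa d=\sum_{a,b,c}\Bigl(\int e_ae_be_c\,dx\Bigr)^2
=d^3\iint P_\nu(x\cdot y)^3\,dx\,dy=d^3I(\nu,\nu,\nu),
\]
and so $\kappa\ll1$.
\end{proof}

Next we expand $m_j$ in a second way. Let $\mathcal C$ be the space of
operators on $V\otimes V$ that commute with $SO(3)$, with the scalar
product $\la A,B\ra=\tr(AB^*)$. The $\Pi_j$ form an orthogonal basis of
$\mathcal C$, and $\la\Pi_j,\Pi_j\ra=d_j$. For any operator $A$ on
$V\otimes V$ define $A'$ by
\[
\la f_1\otimes f_2,A'(f_3\otimes f_4)\ra
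=\la f_1\otimes f_3,A(f_2\otimes f_4)\ra .
\]
The map $A\mapsto A'$ preserves $\mathcal C$, and it is an isometry because
it only permutes matrix entries. Hence the $\Pi_\ell'$ form another
orthogonal basis of $\mathcal C$. With
$u_\ell(j)=\la\Pi_j,\Pi'_\ell\ra/(d_jd_\ell)$, which up to sign is a
$6j$-symbol, we have
\begin{equation}\label{bases}
\Pi_j=d_j\sum_\ell u_\ell(j)\,\Pi'_\ell,\qquad
\Pi'_\ell=d_\ell\sum_ju_\ell(j)\,\Pi_j .
\end{equation}
Put $c_\ell=\la\Pi_\ell(\psi_1\otimes\psi_1),\Pi_\ell(\psi_2\otimes\psi_2)\ra$.
Evaluating the first identity as a quadratic form at $\psi_1\otimes\psi_2$,
and applying Cauchy--Schwarz to the $c_\ell$, we find
\begin{equation}\label{cross}
\frac{m_j}{d_j}=\sum_\ell c_\ell\,u_\ell(j),\qquad \sum_\ell|c_\ell|\le1 .
\end{equation}
Taking norms in the second identity gives
\begin{equation}\label{norm}
\sum_jd_j\,u_\ell(j)^2=\frac1{d_\ell}.
\end{equation}

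\begin{lemma}\label{reclemma}
For fixed $\ell$ the numbers $u_j=u_\ell(j)$ satisfy
\begin{equation}\label{rec}
b_{j+1}(u_{j+1}-u_j)-b_j(u_j-u_{j-1})=-2\lambda_\ell\,d_j\,u_j .
\end{equation}
\textup{(}The values $u_{-1}$ and $u_d$ play no role, since
$b_0=b_d=0$.\textup{)}
\end{lemma}

\begin{proof}
Put $Y_a=X_a\otimes1$ and $Z_a=X_a\otimes1+1\otimes X_a$, and let
\[
\Omega A=-\sum_a[Y_a,[Y_a,A]].
\]
The definition of $A'$ and the skew-symmetry of $X_a$ give
$[Y_a,A']=(Z_aA)'$. Hence $\Omega\Pi'_\ell=\lambda_\ell\Pi'_\ell$, and in
particular $\Omega$ is a symmetric operator on $\mathcal C$.

In the basis $(\Pi_j)$ this operator is tridiagonal. Indeed, for $i\ne j$
we have $\la\Omega\Pi_j,\Pi_i\ra=2\sum_a\tr(\Pi_iY_a\Pi_jY_a)$. The images
of the three operators $Y_a\Pi_j$ span a quotient of $H_1\otimes H_j$, so
$\Pi_iY_a\Pi_j=0$ when $|i-j|>1$.

Put $\beta_j=-2\la\Omega\Pi_j,\Pi_{j-1}\ra$ for $0<j<d$, and
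$\beta_0=\beta_d=0$. Since $\Omega$ kills the identity operator, an
eigenvector $A=\sum_jv_j\Pi_j$ of $\Omega$ with eigenvalue $\lambda$
satisfies
\begin{equation}\label{beta}
\beta_{j+1}(v_{j+1}-v_j)-\beta_j(v_j-v_{j-1})
=-2\la\Omega A,\Pi_j\ra=-2\lambda\,d_j\,v_j .
\end{equation}
One eigenvector suffices to determine the $\beta_j$. Take
\[
A=-2\sum_aX_a\otimes X_a=-\sum_aZ_a^2-2\lambda_\nu .
\]
Here $v_j=\lambda_j-2\lambda_\nu$, and $\Omega A=2A$ because the $X_a$ span
a copy of $H_1$ under the adjoint action. So \eqref{beta} reads
\[
(j+1)\beta_{j+1}-j\beta_j=d_j(d^2-1-2\lambda_j)=(j+1)b_{j+1}-jb_j,
\]
and $\beta_j=b_j$ by induction. Now apply \eqref{beta} to $A=\Pi'_\ell$,
using \eqref{bases}.
\end{proof}

The following estimate is the heart of the proof. It uses only
\eqref{norm} and \eqref{rec}.

\begin{lemma}\label{holder}
Put $s_\ell(j)=u_\ell(j)+u_\ell(j-1)$. For all $\ell$ and all integers
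$0\le h\le\nu/2$,
\[
|s_\ell(\nu+h)-s_\ell(\nu)|\ll h^{1/2}\nu^{-3/2}.
\]
\end{lemma}

\begin{proof}
For $\ell=0$ the sequence $u_j=u_\ell(j)$ is constant by \eqref{rec}. We
may therefore assume $\ell\ge1$, and also $h\ge1$. For $0\le j\le d$ put
\[
D_j=b_j(u_j-u_{j-1}),\quad S_j=b_j(u_j+u_{j-1}),\quad
z_j=d^2-1-\lambda_j-\lambda_\ell .
\]
Then $D_j$ and $S_j$ vanish at $j=0$ and at $j=d$, and $z_j$ is decreasing.
We have $S_{j+1}=2b_{j+1}u_j+D_{j+1}$ and $S_j=2b_ju_j-D_j$, while
$b_j+b_{j+1}=d_j(d^2-1-\lambda_j)$. Together with \eqref{rec} this gives
\begin{align}
D_{j+1}-D_j&=-2\lambda_\ell\,d_ju_j,\notag\\
S_{j+1}+S_j&=2z_j\,d_ju_j,\label{sum}\\
S_{j+1}-S_j&=D_{j+1}+D_j+2(b_{j+1}-b_j)u_j.\notag
\end{align}
Multiplying out, we obtain
\begin{equation}\label{energy}
\lambda_\ell(S_{j+1}^2-S_j^2)+z_j(D_{j+1}^2-D_j^2)
=4\lambda_\ell\,z_j(b_{j+1}-b_j)\,d_ju_j^2 .
\end{equation}
We claim that $E_j=\lambda_\ell S_j^2+\max(z_j,0)D_j^2$ satisfies
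\begin{equation}\label{step}
E_{j+1}-E_j\le4\lambda_\ell\,d^4\,d_ju_j^2 .
\end{equation}
If $z_j\ge0$ this follows from \eqref{energy}, because
$z_{j+1}\le z_j\le d^2$ and $b_{j+1}-b_j\le d^2$. If $z_j<0$, then by
\eqref{sum}
\[
u_{i-1}S_i-u_iS_{i+1}=b_i(u_i+u_{i-1})^2-2z_i\,d_iu_i^2\ge0
\qquad(j<i<d).
\]
Summing over $i$ and using $S_d=0$ gives $u_jS_{j+1}\ge0$. Hence
$|S_j|=\bigl|S_{j+1}+2|z_j|d_ju_j\bigr|\ge|S_{j+1}|$, so that
$E_{j+1}\le E_j$. This proves \eqref{step}.

Since $E_0=0$, summing \eqref{step} and using \eqref{norm} gives
$E_j\le4\lambda_\ell d^4/d_\ell$ for every $j$. Now let
$\nu\le j\le3\nu/2$. Then $b_j\ge\nu^3$, and $z_j\ge3\nu^2/4$ if
$\ell\le\nu$. The two terms of $E_j$ therefore yield
\begin{align*}
|s_\ell(j)|&\ll\nu^{-1}\ell^{-1/2}&&(\ell\ge1),\\
|u_j-u_{j-1}|&\ll\nu^{-2}\ell^{1/2}&&(1\le\ell\le\nu).
\end{align*}
For $\ell>\nu$ the first bound proves the lemma. For $\ell\le\nu$ the two
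bounds show that $s_\ell(\nu+h)-s_\ell(\nu)$ is both
$O(\nu^{-1}\ell^{-1/2})$ and $O(h\nu^{-2}\ell^{1/2})$, and we take the
geometric mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $t_j=m_j/d_j+m_{j-1}/d_{j-1}$ for $j\ge1$. By \eqref{cross} we have
$t_j=\sum_\ell c_\ell s_\ell(j)$ with $\sum_\ell|c_\ell|\le1$. As
$m_{\nu-1}\ge0$, Lemma \ref{holder} gives
\[
\frac{m_\nu}{d}\le t_\nu\le t_{\nu+h}+O(h^{1/2}\nu^{-3/2})
\qquad(0\le h\le\nu/2).
\]
Average this over $0\le h<K$, where $K=\lfloor\nu^{1/3}\rfloor$. The $m_j$
are nonnegative with sum $1$, so
$\sum_ht_{\nu+h}\le2/d_{\nu-1}\le2/\nu$. Thus
\[
m_\nu\ll\frac1K+\Bigl(\frac K\nu\Bigr)^{1/2}\ll\nu^{-1/3},
\]
and Lemma \ref{schur} completes the proof.
\end{proof}

\section{Equidistribution}

We turn to the statements of \cite{BSS} about $L$-functions. These require
a central value formula as input, and we take Ichino's \cite{Ic} in place
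of that of \cite{BS}. No novelty is claimed here: for discriminant $2$,
Ichino's formula is applied to these integrals by Sanchez Garza \cite{Sa}.

Let $B$ be a definite quaternion algebra over $\Q$ of class number one. Its
discriminant $N$ is a prime. Let $R$ be a maximal order, let $G$ be the
algebraic group $B^\times$ modulo its centre, and let $\Gamma$ be the image
of $R^\times$ in $G(\R)=SO(3)$. Hecke eigenfunctions are taken
$\Gamma$-invariant, of norm $1$, and real; the last is no loss by
multiplicity one. One of degree $\nu>0$ corresponds to a newform of level
$N$ and weight $2\nu+2$. We write $\mathcal L$ for an $L$-function without
gamma factors and with centre $\frac12$, and $\mathcal L^{(N)}$ for the
same function with the Euler factor at $N$ removed.

\begin{proposition}[{\cite[Propositions 2.1 and 2.3]{BSS}}]
Let $\psi_i\in H_{\nu_i}$, $i=1,2,3$, be Hecke eigenfunctions of positive
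degree with $\nu_1=\nu_2=\nu$, and let $f_i$ be the corresponding newforms.
Put $J=\int_{S^2}\psi_1\psi_2\psi_3\,dx$. For every $\epsilon>0$,
\begin{align*}
\mathcal L(f_1,f_2,f_3,\tfrac12)&\gg_{N,\nu_3,\epsilon}\nu^{1-\epsilon}J^2,\\
\mathcal L(f_1,f_2,f_3,\tfrac12)&\gg_{N,\epsilon}\nu^{2-\epsilon}J^2
\qquad\text{if }\nu_3=\nu .
\end{align*}
Suppose moreover that for each $f_3$ there is a $\delta>0$ with
$\mathcal L(f_1,f_1,f_3,\frac12)\ll_{f_3}\nu^{1-\delta}$ for all $f_1$.
Then $\psi_1^2\,dx$ tends weakly to $dx$ as $\nu\to\infty$.
\end{proposition}

\begin{proof}
The central value is known to be nonnegative, by \cite{HK} and \cite{Ic},
so for the inequalities we may assume $J\ne0$. As the class number is one,
$G(\Q)\backslash G(\A)/\widehat R^\times=\Gamma\backslash SO(3)$. Fix
$e\in S^2$. Then $\varphi_i(g)=\psi_i(ge)$ is a factorizable unit vector,
unramified at the primes $p\ne N$, in the automorphic representation
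$\pi_i$ of $G(\A)$ attached to $f_i$. For such vectors
\cite[Theorem 1.1]{Ic} states that
\begin{equation}\label{ichino}
\Bigl|\int_{G(\Q)\backslash G(\A)}\varphi_1\varphi_2\varphi_3\Bigr|^2
=C_N\,\frac{\mathcal L^{(N)}(f_1,f_2,f_3,\frac12)}
{\prod_i\mathcal L^{(N)}(\Ad f_i,1)}\,I_N\,I_\infty .
\end{equation}
Here all measures have mass $1$, the constant $C_N>0$ depends only on $N$,
and $I_v$ is the mean of $\prod_i\la\pi_i(g)\varphi_i,\varphi_i\ra$ over
the compact group $G(\Q_v)$.

The left side of \eqref{ichino} is $J^2$. The image of $R_N^\times$ has
index $2$ in $G(\Q_N)$, so $G(\Q_N)$ acts on each $\pi_i$ by a character
and $I_N$ is $0$ or $1$. Since $J\ne0$, it is $1$. At infinity $\varphi_i$
is fixed by the stabilizer of $e$, so its matrix coefficient is
$P_{\nu_i}(ge\cdot e)$ and $I_\infty=I(\nu,\nu,\nu_3)$. By \eqref{adams}
this is $O_{\nu_3}(\nu^{-1})$, and it is $O(\nu^{-2})$ if $\nu_3=\nu$. The
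omitted Euler factors at $N$ lie between positive constants, and
$\nu_i^{-\epsilon}\ll\mathcal L(\Ad f_i,1)\ll\nu_i^{\epsilon}$, see
\cite{HL}. Both inequalities follow.

Under the additional hypothesis, the first inequality gives
$\int\psi_1^2\psi_3\,dx\to0$ for each nonconstant Hecke eigenfunction
$\psi_3$. These functions and the constants span a uniformly dense subspace
of the continuous $\Gamma$-invariant functions. Since $\psi_1^2\,dx$ is a
$\Gamma$-invariant probability measure, the last assertion follows.
\end{proof}

\noindent{\it Remark.} The implication used in \cite{BSS} for third moments
can be reversed. If the three degrees equal an even number $\nu$ and
$I_N=1$, then $I_\infty\asymp\nu^{-2}$. So \eqref{main} and \eqref{ichino}
give $\mathcal L(f_1,f_2,f_3,\frac12)\ll_{N,\epsilon}\nu^{5/3+\epsilon}$,
whereas the convexity bound is $\nu^{2+\epsilon}$.

\medskip\noindent{\it Remark.} For a quaternion algebra of larger class
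number, a Hecke eigenform is a tuple of spherical harmonics of one degree,
indexed by the ideal classes. Theorem \ref{thm} applies to each entry, so
the third moments tend to zero at the same rate.

\end{document}
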